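\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\one}{\mathbf 1}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\trel}{T_{\rm rel}}

\begin{document}
\title[Diffusive scaling for the Kob-Andersen model]{A short proof of diffusive
scaling for the Kob-Andersen model in $\Z^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Martinelli, Shapira and Toninelli proved that the Kob-Andersen lattice gas in a
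box of side $L$ with boundary sources relaxes in a time of order $L^2$, and they
estimated the prefactor as the vacancy density tends to zero. We give a short,
self-contained proof of their theorem, for every dimension and every
facilitation parameter. The upper bound follows from a telescoping sum along a
single oriented path, placed inside the martingale decomposition of the
variance. Legal moves have to be constructed only within two adjacent mesoscopic
boxes. The lower bound uses a test function which is a sum of independent terms.
\end{abstract}

\maketitle

{\sl MSC subject classifications}: 60K35, 60J27.

{\sl Keywords}: Kob-Andersen model, relaxation time, Poincar\'e inequality.

\section{Introduction}

A kinetically constrained lattice gas is an exclusion process in which a jump
may take place only if there are enough vacancies nearby. Bernoulli product
measures are reversible, but particles in dense regions can stay caged for very
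long times. For this reason such processes serve as models of glassy liquids.
In the Kob-Andersen model \cite{KA} on $\Z^d$ with parameter $k\in\{2,\dots,d\}$,
or KA-$k$f, a particle needs $k$ empty neighbours both before and after its jump.

When a fixed finite group of vacancies can travel through any environment,
diffusive relaxation follows by comparison with simple exclusion \cite{BeT,S3}.
The KA model is \emph{cooperative}: it has no such group. Toninelli, Biroli and
Fisher \cite{TBF} showed that it is nevertheless ergodic at every density, and
Blondel and Toninelli \cite{BT} that a tagged particle diffuses. For $k=d=2$,
Cancrini, Martinelli, Roberto and Toninelli \cite{CMRT} bounded the relaxation
time in a box of side $L$ with sources by $L^2$ up to a logarithmic correction.
The exact order $L^2$ for all $k$ and $d$, with estimates on the prefactor at
high density, is the theorem of Martinelli, Shapira and Toninelli \cite{MST}.
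Their constructions were later applied to diffusion coefficients \cite{ES,S2}.
We know of no other proof of the theorem.

The upper bound of \cite{MST} has two demanding parts. First, each box of a
coarse-grained lattice of side $N$ is joined to the boundary by about $\sqrt N$
almost disjoint paths of good boxes, so as to control congestion in every
environment. This takes multiscale crossings, a large deviation theorem for
oriented percolation and a max-flow min-cut argument. Second, each path is
turned into a macroscopic sequence of legal moves, whose information loss and
energy barrier must be bounded. This part is sketched in \cite{MST} for $k=d=2$
and carried out in \cite[Chapter 5]{S1}.

The proof given here needs neither part. We keep the conditional expectations
of the martingale decomposition \emph{inside} the square, so that the
environment is averaged before the Cauchy-Schwarz inequality is used. An edge
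then costs the square root of the probability that the path uses it, and one
path close to the diagonal is enough. Along this path we telescope a function
rather than move a configuration. Each increment is odd under a permutation of
two adjacent boxes, and a short induction realises this permutation by legal
exchanges.

Several ingredients come from earlier work. Frames and their growth are due to
\cite{TBF}. Good and super-good boxes, and the absorption of unlikely events in
the martingale decomposition, are from Martinelli and Toninelli \cite{MT} and
from \cite{MST}. Reserving one site per box for transport is a device of
\cite{BT,ES,S2}. Our path is the lowest open Lipschitz function of Dirr, Dondl,
Grimmett, Holroyd and Scheutzow \cite{DDGHS}. The lower bound keeps the idea of
\cite{MST} of evaluating a linear statistic on bootstrap percolation clusters;
we simplify it by computing the clusters in fixed tiles. As in \cite{MST}, it
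relies on an estimate of Cerf and Cirillo \cite{CC} and Cerf and Manzo
\cite{CM}. We prove all these ingredients in the form in which we use them. The
only results quoted without proof are the Harris and van den Berg-Kesten
inequalities.

Section \ref{sec:model} defines the model and states the theorem. Section
\ref{sec:upper} proves the upper bound, and its central step is Section
\ref{sec:telescope}. Section \ref{sec:lower} proves the lower bound.

\section{The model and the main result}\label{sec:model}

Fix $2\le k\le d$ and $q\in(0,1)$, and let $p=1-q$. Let
$\Lambda=\{1,\dots,L\}^d$, and let $\partial\Lambda$ be the set of its sites
that have a neighbour outside $\Lambda$. A site $x$ is \emph{empty}, or a
\emph{vacancy}, if $\eta_x=0$, and occupied if $\eta_x=1$. Under the product
measure $\mu$ each site is empty with probability $q$.

A \emph{bond} is a pair $b=\{x,y\}$ of nearest neighbours. We write $\eta^b$ for
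$\eta$ with the values at $x$ and $y$ exchanged, and
$\nabla_bf(\eta)=f(\eta^b)-f(\eta)$. The constraint $c_b$ is the indicator that
each of $x,y$ has at least $k-1$ empty neighbours outside $b$. Sites outside
$\Lambda$ count as empty.\footnote{Counting them as occupied changes $\cD$ by a
factor at most $C/q$, which does not affect the theorem. Indeed, an exchange
within $\partial\Lambda$ amounts to two updates by the sources, and a bond with
one endpoint in $\partial\Lambda$ loses one empty neighbour, which a source can
supply temporarily.} In the KA-$k$f model each bond $b\subset\Lambda$ is
exchanged at rate $c_b$, and each site of $\partial\Lambda$ is resampled from
$\mu$ at rate one. The Dirichlet form and the relaxation time are
\[
\cD(f)=\frac12\sum_{b\subset\Lambda}\mu\big(c_b(\nabla_bf)^2\big)
+\sum_{x\in\partial\Lambda}\mu\big(\var_x(f)\big),\qquad
\trel(q,L)=\sup_{f}\frac{\var(f)}{\cD(f)},
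\]
where $\var_x$ is the variance in $\eta_x$ and the supremum is over non-constant
functions.

Throughout, $C$ and $c$ are positive constants that depend only on $d$ and $k$
and may change from line to line. We write $\exp_{(r)}$ for the $r$-fold
iterated exponential, $\exp_{(0)}$ being the identity, and we set
\[
a=d-k+1,\qquad \lambda=q^{-1/a}.
\]

\begin{maintheorem}\label{thm}
For every $q\in(0,1)$ there are $C_-(q),C_+(q)\in(0,\infty)$ such that, for all
$L\ge1$,
\[
C_-(q)L^2\le\trel(q,L)\le C_+(q)L^2 .
\]
For $q$ small enough the upper bound holds with
\[
C_+(q)=\begin{cases}
\exp_{(k-1)}(C\lambda)&\text{if }k\ge3,\\
\exp\big(C\lambda\,|\log q|^{d/(d-1)}\big)&\text{if }k=2,
\end{cases}
\]
and, for $L\ge L_0(q)$, the lower bound holds with
$C_-(q)=\exp_{(k-1)}(c\lambda)$.
\end{maintheorem}

\begin{remark}
This is \cite[Theorem 1]{MST}, with $|\log q|^{d/(d-1)}$ in place of
$|\log q|^2$, a small gain when $d\ge3$. The divergent lower bound is proved for
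large $L$ in \cite{MST} as well. Some such restriction is necessary, since
$\trel(q,L)\le1$ for $L\le2$.
\end{remark}

\section{Proof of the upper bound in Theorem \ref{thm}}\label{sec:upper}

Fix a function $f$ of the configuration in $\Lambda$. In this section $\mu$ is
the product measure on all of $\{0,1\}^{\Z^d}$, and $\bar c_b$ is the constraint
computed in $\Z^d$. Bonds inside $\Lambda$ satisfy $\bar c_b\le c_b$. For a bond
joining $x\in\partial\Lambda$ to the outside,
$\mu((\nabla_bf)^2)=2\mu(\var_x(f))$. Hence
\begin{equation}\label{eq:E}
\cE(f):=\sum_{b\subset\Z^d}\mu\big(\bar c_b(\nabla_bf)^2\big)\le4d\,\cD(f),
\end{equation}
and it is enough to bound $\var(f)$ in terms of $\cE(f)$.

We define good boxes in Section \ref{sec:coarse} and find a path of them in
Section \ref{sec:perc}. In Section \ref{sec:long} we discard the event that
there is no such path. Section \ref{sec:moves} constructs the local moves,
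Section \ref{sec:telescope} sums them along the path, and Section
\ref{sec:scale} chooses the side of the boxes.

\subsection{Coarse graining}\label{sec:coarse}

A \emph{box} is a product of finite integer intervals, each with at least two
points. A \emph{slice} of a box is obtained by fixing one coordinate, and is
regarded as a box of one dimension less. The next two definitions apply in any
dimension and for any $k\ge1$.

\begin{definition}[Legal words]
A \emph{word} in a box $B$ is a finite sequence of bonds of $B$. Exchanging
these bonds in turn gives a permutation of $B$, which acts on subsets and on
configurations. The word is \emph{$k$-legal for $A\subset B$} if, starting from
the configuration whose set of vacancies is exactly $A$, each bond satisfies the
KA-$k$f constraint at the moment when it is exchanged.
\end{definition}

A word that is legal for $A$ is legal for every larger set. The reversed word is
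legal for the image of $A$ and gives the inverse permutation.

\begin{definition}[Frameable boxes]
A coordinate of $x\in B$ is \emph{inner} if it is not an endpoint of its
interval. The \emph{frame} $F_k(B)$ is the set of sites with fewer than $k$
inner coordinates. A set $A\subset B$ is a \emph{witness} if some word in $B$,
$k$-legal for $A$, maps $A$ onto $F_k(B)$. The box is \emph{$k$-frameable} for
$\eta$ if some witness is empty in $\eta$.
\end{definition}

Thus $F_1(B)$ consists of the corners of $B$, $F_2(B)$ of its edges, and so on.
Every word is $1$-legal, so a box is $1$-frameable exactly when it has at least
as many vacancies as corners.

Let $\ell\ge3$ and $\N=\{0,1,\dots\}$. For $i\in\N^2$ set
\[
o_i=\ell\,(i_1,i_2,0,\dots,0),\qquad B_i=o_i+\{0,\dots,\ell-1\}^d .
\]

\begin{definition}[Good boxes]
Modify $\eta$ by making the corner $o_i$ occupied. The box $B_i$, or the vertex
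$i$, is \emph{good} if all the slices of $B_i$ are then $(k-1)$-frameable, and
\emph{bad} otherwise. It is \emph{super-good} if it is good and $B_i$ is
$k$-frameable for the modified configuration.
\end{definition}

These events do not depend on the occupation of the sites $o_i$. The
\emph{label} of $i$ records whether $i$ is good or bad. Labels are independent.
Until Section \ref{sec:scale} we assume that $\ell$ satisfies
\begin{equation}\label{eq:eps}
\eps:=\mu(B_0\text{ is bad})\le10^{-4}\ell^{-d}.
\end{equation}

\subsection{A tool from oriented percolation}\label{sec:perc}

The following construction is adapted from \cite{DDGHS}.

\begin{lemma}\label{lem:path}
There are an event $E$ and, on $E$, a path $0=\gamma_0,\gamma_1,\dots$ of good
vertices with steps $(1,0)$ or $(0,1)$, both determined by the labels, such
that:
\begin{enumerate}[(a)]
\item up to a null set, $E^c$ is a disjoint union of events $E_u$, $u\ge1$,
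where $E_u$ depends only on the labels in $\{0,\dots,3u\}^2$ and
$\mu(E_u)\le(27\eps)^u$;
\item $\sum_i\mu(E,\ \gamma_s=i)^{1/2}\le2$ for every $s\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Declare the vertices of $\Z^2\setminus\N^2$ good, and call $i_2-i_1$ the
\emph{height} of $i$. A \emph{chain} starts at any vertex of height $0$ or $1$.
It may always take the steps $(1,0)$ and $(0,-1)$, which lower the height by
one. From a bad vertex it may also \emph{jump} by $(-1,1)$, which raises the
height by two. A vertex is \emph{reachable} if some chain ends there. By erasing
loops we may restrict attention to self-avoiding chains.

Fix a vertex of height $h\ge2$. A chain with $u$ jumps that ends there has
$u\ge\lfloor h/2\rfloor$ and fewer than $3u$ steps. There are at most $27^u$
such sequences of steps, and each requires $u$ given vertices to be bad. So such
a chain exists with probability at most $(27\eps)^u$. Summing over $u$, the
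vertex is reachable with probability at most $100^{-\lfloor h/2\rfloor}$.

Therefore, almost surely, each line $i_1+i_2=s$ has a highest reachable vertex
$\gamma_s$, and its height is non-negative. This vertex is good, since otherwise
one could jump from it. As $\gamma_s+(1,0)$ and $\gamma_{s+1}-(0,1)$ are
reachable, the heights of $\gamma_s$ and $\gamma_{s+1}$ differ by one. This
means that $\gamma_{s+1}-\gamma_s$ is $(1,0)$ or $(0,1)$.

Let $E=\{\gamma_0=0\}$. It fails exactly when $(-1,1)$ is reachable. Let $E_u$
be the event that the least number of jumps needed to reach $(-1,1)$ is $u$.
Then (a) follows from the count above, and the sum in (b) is at most
$\sum_{r\ge0}10^{-r}$.
\end{proof}

\subsection{An averaged long range Poincar\'e inequality}\label{sec:long}

Order $\Z^d$ lexicographically and put
\[
\cF_x=\sigma(\eta_y:y<x),\qquad \chi_x=\frac{\eta_x-p}{\sqrt{pq}},\qquad
f_x=\mu(f\chi_x\mid\cF_x).
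\]
Note that $f_x=0$ for $x\notin\Lambda$. Revealing the sites of $\Lambda$ in
order gives the orthogonal decomposition
\begin{equation}\label{eq:mart}
f=\mu(f)+\sum_{z\in\Lambda}f_z\chi_z,\qquad
\var(f)=\sum_{z\in\Lambda}\mu(f_z^2).
\end{equation}
Let $\Psi\in L^2(\mu)$ depend only on the sites of $\N^d$. Its translate
$\tau_x\Psi(\eta)=\Psi(\eta_{x+\cdot})$ is independent of $\cF_x$. Define
\[
\|\Psi\|_*^2=\sum_{x\in\Lambda}\mu\Big(\mu(f\,\tau_x\Psi\mid\cF_x)^2\Big).
\]
Then $\|\cdot\|_*$ is a seminorm, continuous for the $L^2(\mu)$ norm, and
$\|\chi_0\|_*^2=\var(f)$.

The next two statements are a variant of \cite[Section 2]{MT}. There the
conditional expectation is removed from the main term by convexity, whereas we
keep it.

\begin{lemma}\label{lem:local}
If $\Psi$ depends only on a finite set $\Delta\subset\N^d$ and $\mu(\Psi)=0$,
then $\|\Psi\|_*^2\le|\Delta|\,\mu(\Psi^2)\var(f)$.
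\end{lemma}

\begin{proof}
Insert \eqref{eq:mart} in $\mu(f\,\tau_x\Psi\mid\cF_x)$. The constant and the
terms $z<x$ contribute nothing, because $\mu(\Psi)=0$. The terms $z\ge x$ with
$z\notin x+\Delta$ vanish on integrating $\eta_z$. Applying Cauchy-Schwarz to
what remains gives
\[
\mu\Big(\mu(f\,\tau_x\Psi\mid\cF_x)^2\Big)\le
\mu(\Psi^2)\sum_{z\in x+\Delta}\mu(f_z^2).
\]
Now sum over $x$.
\end{proof}

\begin{proposition}\label{prop:long}
Under \eqref{eq:eps}, $\var(f)\le4\|\one_E\chi_0\|_*^2$.
\end{proposition}

\begin{proof}
The labels do not depend on $\eta_0$. So $\one_{E_u}\chi_0$ has mean zero and
second moment $\mu(E_u)$, and it depends on at most $16u^2\ell^d$ sites. By
Lemma \ref{lem:local},
\[
\var(f)^{1/2}=\|\chi_0\|_*\le\|\one_E\chi_0\|_*
+\var(f)^{1/2}\sum_{u\ge1}4u\,\ell^{d/2}(27\eps)^{u/2}.
\]
By \eqref{eq:eps} the sum is at most $4\sum_{u\ge1}u10^{-u}<1/2$.
\end{proof}

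\subsection{Constructing canonical paths inside a box}\label{sec:moves}

All the combinatorics of the upper bound is in the following lemma.

\begin{lemma}\label{lem:frame}
Let $d,k\ge1$, let $B\subset\Z^d$ be a box, $F=F_k(B)$, and let $b$ be a bond
of $B$.
\begin{enumerate}[(a)]
\item Some word of length at most $|B|^C$, $k$-legal for $F$, maps $F$ to a set
containing $b$.
\item If $b\not\subset F$, some word of length at most $|B|^C$, $k$-legal for
$F$, acts as the transposition of the two sites of $b$.
\item Let $2\le k\le d$, and let the box $B^+$ be obtained by adding one slice
to $B$. If $B$ is $k$-frameable and the new slice is $(k-1)$-frameable, then
$B^+$ is $k$-frameable.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $d$. Parts (a) and (b) are clear if $k=1$, when every word
is legal and $|F|\ge2$. They are also clear if $k>d$, when $F=B$. This covers
$d=1$.

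Let $2\le k\le d$ and write $B=B'\times\{0,\dots,n\}$. Call a slice
$B'\times\{t\}$ \emph{thick} if its vacancies are $F_k(B')\times\{t\}$, and
\emph{thin} if they are $F_{k-1}(B')\times\{t\}$. When the set of vacancies is
$F$, slices $0$ and $n$ are thick and all the others are thin. A thick slice and
an adjacent thin slice allow two operations, neither of which uses any other
slice.

\emph{Assistance.} Any $(k-1)$-legal word in the thin slice can be performed
$k$-legally, with no net effect on the thick slice. For each bond of the word,
first empty the parallel bond of the thick slice, using (a) for $B'$. This gives
both endpoints one more empty neighbour. Then make the exchange, and restore the
thick slice by the reversed word.

\emph{Transfer.} The two slices can trade their types. For each
$z\in F_k(B')\setminus F_{k-1}(B')$, in lexicographic order, exchange the two
copies of $z$. To see that this is legal, let $e$ be the unit vector of one of
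the $k-1$ inner coordinates of $z$. Both $z+e$ and $z-e$ belong to $F_k(B')$.
The site $z+e$ has not been treated, so it is still empty in the slice that was
thick. The site $z-e$ has been treated or belongs to $F_{k-1}(B')$, so it is
empty in the slice that was thin. Each copy of $z$ thus has $k-1$ empty
neighbours in its own slice.

For (a) and (b), choose the last direction orthogonal to $b$, so that $b$ lies
in some slice $t$. If $t\in\{0,n\}$, apply the induction hypothesis to $B'$ and
$k$. Otherwise use transfers to move the thick slice from $0$ to $t-1$. Then
perform in slice $t$, with assistance, the word given by the induction
hypothesis for $B'$ and $k-1$. This proves (a). For (b), finish by undoing the
transfers. If the words in $B'$ have length at most $T$, the new ones have
length at most $2|B|+T(2T+1)$, so the lengths remain polynomial.

For (c), let the new slice be $B'\times\{n+1\}$, and start from the union of the
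two witnesses. Map the first witness onto $F$, so that slice $n$ is thick. With
its assistance, make slice $n+1$ thin. One transfer now produces $F_k(B^+)$.
\end{proof}

We return to the parameters $2\le k\le d$ of the theorem.

\begin{proposition}\label{prop:cost}
Let $R\subset\Z^d$ be a box whose sides have at least three points, let
$F=F_k(R)$, and let $\sigma$ be a permutation of $R$. Let $G$ be the event that
$R$ is $k$-frameable for both $\eta$ and $\sigma\eta$. Then
\[
\mu\Big(\one_G\,\big(f(\sigma\eta)-f(\eta)\big)^2\Big)\le
|R|^{C|F|}\sum_{b\subset R}\mu\big(\bar c_b(\nabla_bf)^2\big).
\]
\end{proposition}

\begin{proof}
The box $R$ has at most $M=|R|^{|F|}$ subsets of size $|F|$. So there are at
most $M$ witnesses $A$, and a shortest legal word $w_A$ from $A$ to $F$ has
length at most $M$. Fix two witnesses $A,A'$, and let $G_{A,A'}$ be the event
that $A$ is empty in $\eta$ and $A'$ is empty in $\sigma\eta$. These events
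cover $G$. We construct a single word that legally takes every
$\eta\in G_{A,A'}$ to $\sigma\eta$.

The permutation $\pi=w_{A'}\sigma w_A^{-1}$ sends $w_A\eta$ to
$w_{A'}\sigma\eta$. Both configurations are empty on $F$, so $w_A\eta$ is empty
on $F\cup\pi^{-1}F$. Choose a permutation $\pi'$ of this set that agrees with
$\pi^{-1}$ on $F$. Then $\pi\pi'$ fixes $F$ pointwise, and it still sends
$w_A\eta$ to $w_{A'}\sigma\eta$.

The set $R\setminus F$ is connected, because from any of its sites one reaches
the interior of $R$ by making coordinates inner one at a time. So $\pi\pi'$ is a
product of at most $|R|^2$ transpositions of bonds of $R\setminus F$. Our word
consists of $w_A$, the words of Lemma \ref{lem:frame}(b) for these
transpositions, and the reverse of $w_{A'}$. Its length is $T\le2M+|R|^C$.

Each intermediate configuration is a fixed permutation of $\eta$, and
permutations preserve $\mu$. By Cauchy-Schwarz, the contribution of $G_{A,A'}$
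is at most $T^2\sum_{b\subset R}\mu(\bar c_b(\nabla_bf)^2)$. Sum over the at
most $M^2$ pairs $(A,A')$.
\end{proof}

\subsection{From the averaged inequality to the Kob-Andersen dynamics}
\label{sec:telescope}

We first restate Proposition \ref{prop:cost} in terms of the seminorm.

\begin{lemma}\label{lem:odd}
Let $i,j\in\N^2$ be adjacent and let $\sigma$ be a permutation of
$R=B_i\cup B_j$. Let $\Psi$ be a bounded function of the sites of $\N^d$ such
that $\Psi(\sigma\eta)=-\Psi(\eta)$, and $\Psi=0$ unless $R$ is $k$-frameable.
Then
\[
\|\Psi\|_*^2\le K\mu(\Psi^2)\,\cE(f),\qquad K:=\ell^{C\ell^{k-1}}.
\]
\end{lemma}

\begin{proof}
Let $\sigma_x$ be the translate of $\sigma$ to $x+R$, and let $G_x$ be the
corresponding event of Proposition \ref{prop:cost}. Since $\sigma_x$ moves only
sites $y\ge x$, it preserves $\mu(\cdot\mid\cF_x)$. Hence
\[
\mu(f\,\tau_x\Psi\mid\cF_x)
=\tfrac12\,\mu\big((f-f\circ\sigma_x)\,\tau_x\Psi\mid\cF_x\big).
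\]
The function $\tau_x\Psi$ vanishes outside $G_x$. By Cauchy-Schwarz, the mean
square of this expression is at most
$\mu(\Psi^2)\,\mu(\one_{G_x}(f-f\circ\sigma_x)^2)$. Apply Proposition
\ref{prop:cost} and sum over $x$. Each bond is counted at most $|R|=2\ell^d$
times, and $|F_k(R)|\le C\ell^{k-1}$.
\end{proof}

\begin{proposition}\label{prop:main}
Under \eqref{eq:eps}, $\trel(q,L)\le(\ell/q)^{C\ell^{k-1}}L^2$ for all $L\ge1$.
\end{proposition}

\begin{proof}
Let $\alpha_i$ be the indicator that $B_i$ is super-good, and let
$\theta=\mu(\alpha_i\mid i\text{ is good})$. By Lemma \ref{lem:frame}(c), if
$B_0$ is good and the frame $F_k(\{y\in B_0:y_1\ge1\})$ is empty, then $B_0$ is
super-good. Events preserved by adding vacancies are positively correlated
(Harris' inequality \cite{H}), so
\begin{equation}\label{eq:theta}
\theta\ge q^{C\ell^{k-1}}.
\end{equation}

The function that we telescope along $\gamma$ is
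\[
\psi_i=\alpha_i\,(\chi_0-\chi_{o_i}).
\]
For an oriented edge $e=(i,j)$ of $\N^2$, let $I_e$ be the indicator that $E$
occurs and $e$ is one of the first $2L$ steps of $\gamma$. Since $\psi_0=0$,
\begin{equation}\label{eq:tel}
\one_E\,\psi_{\gamma_{2L}}=\sum_e\Psi_e,\qquad\Psi_e:=I_e\,(\psi_j-\psi_i).
\end{equation}

\emph{The left side.} Let $x\in\Lambda$ and $j_1+j_2=2L$. The box $x+B_j$ is
disjoint from $\Lambda$, so $f$ does not depend on it. The event
$E\cap\{\gamma_{2L}=j\}$ is the intersection of $\{j\text{ is good}\}$ with an
event that does not involve $B_j$. Given that $j$ is good, $\alpha_j$ has mean
$\theta$ and $\alpha_j\chi_{o_j}$ has mean zero. Integrating over $x+B_j$ and
summing over $j$, we find
\[
\mu\big(f\,\tau_x(\one_E\psi_{\gamma_{2L}})\mid\cF_x\big)
=\theta\,\mu\big(f\,\tau_x(\one_E\chi_0)\mid\cF_x\big).
\]
So the left side of \eqref{eq:tel} has seminorm $\theta\|\one_E\chi_0\|_*$.

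\emph{The right side.} We check that Lemma \ref{lem:odd} applies to $\Psi_e$. If
$\Psi_e\ne0$, then $B_i$ and $B_j$ are good and one of them is super-good.
Adding the slices of the other one at a time, Lemma \ref{lem:frame}(c) shows
that $B_i\cup B_j$ is $k$-frameable.

If $i\ne0$, let $\sigma$ exchange $B_i$ and $B_j$ by translation. It exchanges
$\psi_i$ and $\psi_j$. It also preserves $I_e$: either both boxes are good and
no label changes, or $I_e=0$ before and after. If $i=0$, then
$\Psi_e=I_e\alpha_j(\chi_0-\chi_{o_j})$, and we let $\sigma$ transpose the sites
$0$ and $o_j$, on which $I_e\alpha_j$ does not depend. In both cases $\Psi_e$ is
odd under $\sigma$.

The sites $o_i$ are independent of $I_e$ and of the variables $\alpha_j$, so
$\mu(\Psi_e^2)\le16\mu(I_e)$. Two edges leave each vertex, so Lemma
\ref{lem:path}(b) gives $\sum_e\mu(I_e)^{1/2}\le8L$. Therefore
\[
\theta\,\|\one_E\chi_0\|_*\le\sum_e\|\Psi_e\|_*
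\le32L\,\big(K\cE(f)\big)^{1/2}.
\]
Proposition \ref{prop:long}, \eqref{eq:theta} and \eqref{eq:E} complete the
proof.
\end{proof}

\subsection{Completing the proof of the upper bound}\label{sec:scale}

It remains to choose $\ell$. We use the growth argument of \cite{AL,TBF}.

\begin{lemma}\label{lem:scale}
For $q$ small enough, \eqref{eq:eps} holds with
$\ell=\lceil C\lambda(\log\lambda)^{1/(d-1)}\rceil$ if $k=2$, and with
$\ell=\lceil\exp_{(k-2)}(C\lambda)\rceil$ if $k\ge3$.
\end{lemma}

\begin{proof}
Say that a box has \emph{size} $n\ge2$ if each side has $n$ or $n+1$ points. For
$1\le j\le k-1$, let $\eps_j(n)$ be the largest probability that a box of size
$n$ and dimension $a+j-1$ is not $j$-frameable. Put
$S_j=-\sum_{n\ge2}\log(1-\eps_j(n))$. A union bound, conditional on the corner
being occupied, gives $\eps\le d\ell\,\eps_{k-1}(\ell)/p$. As $\ell\to\infty$
when $q\to0$, it suffices to prove that
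\begin{equation}\label{eq:goal}
\eps_{k-1}(\ell)\le\ell^{-d-2}.
\end{equation}

A box of size $n$ and dimension $a$ contains $2^a$ disjoint sets of at least
$(n/3)^a$ sites. It is $1$-frameable if each of them has a vacancy, so
\begin{equation}\label{eq:base}
1-\eps_1(n)\ge\big(1-e^{-(n/(3\lambda))^a}\big)^{2^a}.
\end{equation}
For $k=2$ we have $a=d-1$, and this gives \eqref{eq:goal} when $C$ is large.

For $k\ge3$ we prove by induction on $j$ that, for small $q$,
\begin{equation}\label{eq:ind}
S_j\le\exp_{(j-1)}(C\lambda),\qquad
\eps_j(n)\le\exp\big(-n^{4^{-j}}\big)\quad\text{for }n\ge n_j,
\end{equation}
where $n_1=\lambda^2$ and $n_j=\exp_{(j-1)}(C\lambda)$ for $j\ge2$. The case
$j=k-1$ gives \eqref{eq:goal}. The case $j=1$ follows from \eqref{eq:base},
since $-\log(1-e^{-t^a})$ is decreasing and integrable on $(0,\infty)$.

Let $j\ge2$. A box of size $n$ can be grown from any cube of side $r\le n$
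inside it by adding slices, always lengthening a shortest unfinished side. These
slices are disjoint, and there are at most $d$ of each size $s\in[r,n]$. By
Lemma \ref{lem:frame}(c), the box is $j$-frameable if the cube is $j$-frameable
and all the slices are $(j-1)$-frameable. Starting from an empty cube of side
two, we obtain for every $n\ge2$
\[
1-\eps_j(n)\ge\rho:=q^{2^d}e^{-dS_{j-1}},\qquad\text{and}\qquad
1/\rho\le\exp_{(j-1)}(C\lambda).
\]
Next try $r=\lfloor\sqrt n\rfloor$ disjoint starting cubes of side $r$. Each is
$j$-frameable with probability at least $\rho$, so for $n\ge4$
\[
\eps_j(n)\le e^{-\rho r}+dn^2\sup_{s\ge r}\eps_{j-1}(s).
\]
For $n\ge\max(\rho^{-4},4n_{j-1}^2)$ and small $q$, the right side is at most
$\exp(-n^{4^{-j}})$. This threshold is at most $n_j$ if $C$ is large. Finally,
$S_j\le n_j\log(1/\rho)+C$, which proves \eqref{eq:ind}.
\end{proof}

Inserting Lemma \ref{lem:scale} in Proposition \ref{prop:main} gives the stated
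$C_+(q)$ for all $q$ up to some $q_0>0$. For fixed $\ell$, the probability
$\eps$ is non-increasing in $q$. So the scale chosen for $q_0$ satisfies
\eqref{eq:eps} for every $q\ge q_0$, and the upper bound holds for all
$q\in(0,1)$.\qed

\section{Proof of the lower bound in Theorem \ref{thm}}\label{sec:lower}

In this section $A$ is the random set of vacancies, and boxes may have sides of
length one. Let $g(x)$ be the sup-norm distance from $x$ to
$\Z^d\setminus\Lambda$, and let $\varphi=\sum_{x\in A\cap\Lambda}g(x)$. Then
\begin{equation}\label{eq:phi}
\var(\varphi)=pq\sum_{x\in\Lambda}g(x)^2\ge c\,pq\,L^{d+2},\qquad
\cD(\varphi)\le C\,pq\,L^d .
\end{equation}
Thus $\trel(q,L)\ge cL^2$ for all $q$ and $L$. For small $q$ we shall perturb
$\varphi$ so that legal exchanges on most bonds do not change it.

\subsection{Bootstrap percolation}

The \emph{closure} $[X]$ of $X\subset\Z^d$ is obtained by repeatedly adding any
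site that has at least $k$ neighbours in the current set. Its connected
components are called \emph{clusters}. Since $k\ge2$, the closure of a subset of
a box stays in that box. A finite connected set $S$ is \emph{spanned} if
$S\subset[A\cap S]$, and its \emph{width} is the side of the smallest cube
containing it. For a box $Q$, every cluster of $[A\cap Q]$ is spanned. We write
$W_Q$ for the largest width of these clusters, with $W_Q=0$ if there are none.

The next estimate and its method of proof are due to \cite{AL} for $k=2$ and to
\cite{CC,CM} for $k\ge3$. An estimate of this kind is quoted in \cite{MST}. We
include the argument for completeness.

\begin{proposition}\label{prop:bp}
There is $c_0>0$ such that, for $q$ small enough and
$m=\lfloor\exp_{(k-2)}(c_0\lambda)\rfloor$, every box $Q$ satisfies
$\mu(W_Q>m)\le|Q|e^{-m/2}$.
\end{proposition}

\begin{proof}
Let $P(t)$ be the probability that the origin belongs to a spanned set of width
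$t$. We prove by induction on $k$, with $a$ fixed, that
\begin{equation}\label{eq:P}
P(t)\le\delta(q)\,e^{-t}\quad\text{for }1\le t\le m,\qquad
\text{where }\delta(q)\to0\text{ as }q\to0 .
\end{equation}
This implies the proposition. Indeed, build $[A\cap Q]$ one site at a time,
beginning with the vacancies. At each stage the components are spanned, and
their largest width grows from $w$ to at most $2w+1$. So if $W_Q>m$, then $Q$
contains a spanned set with width in $[m/2,m]$, and a union bound applies.

Let $k=2$. A spanned set of width $t$ lies in a cube of side $t$ and meets all
of its slices in some direction. The first slice must then contain a vacancy,
and so must every pair of consecutive slices, since otherwise none of their
sites is ever added. For $t\le c_0\lambda$ we have $qt^{d-1}\le c_0^{d-1}$.
Hence, if $c_0$ is small,
\[
P(t)\le d\,t^d\,(2qt^{d-1})^{\lceil t/2\rceil}\le Cq\,e^{-t}.
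\]

Let $k\ge3$ and $Q'=\{-m,\dots,m\}^{d-1}$. For $s\in\Z$, let $A_s$ be the set of
$z\in Q'$ such that $(z,2s)$ or $(z,2s+1)$ is empty. These are independent
Bernoulli sets of density at most $2q$. Let $[A_s]'$ denote the
$(k-1)$-neighbour closure in $\Z^{d-1}$, and let $\kappa$ be the largest
expected size of the cluster of a given site in $[A_s]'$. A site outside
$[A_s]'$ has an empty cluster. If $\delta'$ and $m'$ are given by the induction
hypothesis at density $2q$, then
\[
\kappa\le\delta'\sum_{t\ge1}t^de^{-t}+|Q'|^2e^{-m'/2}.
\]
For $c_0$ small enough, this tends to zero with $q$.

Set $U=\bigcup_s[A_s]'\times\{2s,2s+1\}$. A site outside $U$ has at most $k-2$
neighbours in $U$ within its own slab $\Z^{d-1}\times\{2s,2s+1\}$, and only one
neighbour outside that slab. Hence $[U]=U$. So a spanned set of width $t\le m$
containing the origin lies in $U$. If its width is attained in the last
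direction, it joins the origin to a site at least $u-1$ slabs away, where
$u=\lceil t/4\rceil$.

Follow the slab clusters visited on the way and erase loops. We obtain a
nearest neighbour walk $0=s_1,\dots,s_u$ in $\Z$ and sites $0=z_0,z_1,\dots,z_u$
such that, for each $v$, the sites $z_{v-1}$ and $z_v$ lie in one cluster
$\Gamma_v$ of $[A_{s_v}]'$. Moreover, the pairs $(s_v,\Gamma_v)$ are distinct, so
these $u$ events are guaranteed by disjoint sets of vacancies. By the van den
Berg-Kesten inequality \cite{BK}, such a disjoint occurrence of monotone events
has probability at most the product of their probabilities. Summing over the
sites, the walk and the direction gives $P(t)\le d(2\kappa)^{\lceil t/4\rceil}$,
which implies \eqref{eq:P}.
\end{proof}

\subsection{Construction of the test function}

Let $q$ be small, and take
\[
n=\lfloor e^{m/(8d+8)}\rfloor,\qquad L\ge L_0(q):=n^{2d+3}.
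\]
Partition $\Lambda$ into \emph{tiles} by intersecting it with a grid of cubes of
side $n$. By Proposition \ref{prop:bp}, every tile $Q$ satisfies
\begin{equation}\label{eq:moment}
\mu\big(W_Q^{2d+2}\big)\le m^{2d+2}+n^{3d+2}e^{-m/2}\le2m^{2d+2}.
\end{equation}
For a vacancy $x$ in the tile $Q$, let $\cC_x$ be its cluster in $[A\cap Q]$.
Define
\[
f=\sum_{x\in A\cap\Lambda}\min_{\cC_x}g=\varphi-\sum_Qr_Q,\qquad
r_Q=\sum_{x\in A\cap Q}\Big(g(x)-\min_{\cC_x}g\Big).
\]
Each term of $r_Q$ lies in $[0,W_Q]$, because $g$ is $1$-Lipschitz.

\begin{lemma}\label{lem:test}
\leavevmode
\begin{enumerate}[(a)]
\item If the sites of $b$ and all their neighbours lie in one tile, then
$c_b\nabla_bf=0$.
\item Filling a vacancy of $\eta$ in $Q$ changes $r_Q$ by at most
$W_Q(\eta)^{d+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $Q$ be the tile. We may assume that $c_b=1$ and that exactly one site of
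$b$ is empty. Both before and after the exchange, the occupied site has $k$
empty neighbours in $Q$. So the closure is $[(A\cap Q)\cup b]$ in both cases,
and the vacancy moves within one cluster.

(b) Let $z$ be the vacancy. The clusters other than $\cC_z$ are spanned without
$z$, so they do not change. The terms with $x\in\cC_z$ add up to a number in
$[0,W_Q(\eta)^{d+1}]$, both before and after $z$ is filled.
\end{proof}

\subsection{Bounding the variance}

The variables $r_Q$ are independent and bounded by $n^{d+1}$. Hence
$\var(\sum_Qr_Q)\le L^dn^{2d+2}\le L^{d+1}$. Since $qL\ge qn\to\infty$ as
$q\to0$, this is negligible compared with the variance in \eqref{eq:phi}.
Therefore
\begin{equation}\label{eq:var}
\var(f)\ge c\,q\,L^{d+2}.
\end{equation}

\subsection{Bounding the Dirichlet form}

By Lemma \ref{lem:test}(a), at most $CL^d/n$ bonds contribute to $\cD(f)$. For
such a bond, let $W_b$ be the largest $W_Q$ over the one or two tiles meeting
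$b$. If $\eta^b\ne\eta$, filling the vacancy in $b$ turns $\eta$ and $\eta^b$
into the same configuration. So Lemma \ref{lem:test}(b) gives
\[
|\nabla_bf(\eta)|\le1+W_b(\eta)^{d+1}+W_b(\eta^b)^{d+1}.
\]
Both $\eta$ and $\eta^b$ have law $\mu$, so \eqref{eq:moment} yields
$\mu((\nabla_bf)^2)\le Cm^{2d+2}$. A flip on $\partial\Lambda$, where $g=1$,
changes $f$ by at most $1+n^{d+1}$. Thus
\[
\cD(f)\le Cm^{2d+2}L^d/n+Cn^{2d+2}L^{d-1}\le Cm^{2d+2}L^d/n .
\]
Combining this with \eqref{eq:var}, and using $m/|\log q|\to\infty$, we obtain
\[
L^{-2}\,\trel(q,L)\ge c\,q\,n\,m^{-2d-2}\ge e^{cm}.
\]
By the definition of $m$, this is at least $\exp_{(k-1)}(c\lambda)$ for a
smaller constant $c$. The proof of Theorem \ref{thm} is complete.\qed

\section{Concluding remarks and further questions}

The large-scale part of the upper bound uses three facts about the model. Good
boxes are likely, a good box is super-good with positive probability, and a
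super-good box next to a good one allows two permutations: the exchange of the
two boxes and the exchange of their corners $o_i,o_j$. It would be interesting
to know which other cooperative lattice gases have these properties.

For $k=2$, the upper and lower bounds on $\log(L^{-2}\trel)$ still differ by a
factor $|\log q|^{d/(d-1)}$. In our proof this factor comes from requiring all
the slices of a good box to be frameable, and from the crude bounds on $K$ and
$\theta$. We leave open whether it can be removed.

\end{document}
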